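\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}

\title{A Topological Completeness Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

This paper addresses the following question. Enayat, Hamkins, and Wcis\l{}o \cite{EHW} asked it in the special case of Peano Arithmetic.

\medskip

\noindent\textbf{Question.} \emph{Which countable first-order theories have a topological model on the Baire space? Which have one on some uncountable Polish space?}

\medskip

By a topological model we mean a model on a Hausdorff space whose operations are continuous and whose primitive relations are, like equality, closed. If one asks only that definable relations be $\mathbf{\Delta}^0_2$, then every countable theory with an infinite model has a model on the Baire space, by the Borel completeness theorem of Malitz, Mycielski, and Reinhardt \cite{MMR}. Continuity is a real restriction. Every countable model of $\mathrm{PA}$ can be presented continuously on $\mathbb{Q}$ \cite{EHW}, yet by Glazer's topological Tennenbaum theorem \cite{Glazer}, no uncountable Polish space carries a topological model of $\mathrm{PA}$, or even of open induction.

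\medskip

Theorem 1 answers both parts of the Question for all universal theories: the desired model exists if and only if the theory is consistent with an explicit first-order scheme. It also covers theories of any quantifier complexity, provided their Skolem functions are required to be piecewise continuous. Under that requirement, a model on $\mathbb{Q}$ always yields one on the Baire space (Corollary 1). In arithmetic, we obtain an uncountable Polish model of $\mathrm{PA}^-$ with Euclidean division and all true universal sentences (Corollary 2). Theorem 3 shows that some restriction is unavoidable, since already for $\forall\exists$ sentences the Question has no arithmetical answer.

The construction also reaches beyond first-order logic. Zilber \cite{Zilber} axiomatized a unique exponential field $\mathbb{B}$ of cardinality continuum and conjectured that it is $(\mathbb{C},+,\cdot,\exp)$. The field $\mathbb{B}$ is built by transfinite amalgamation and comes with no topology, and a Tennenbaum theorem for it would refute the conjecture. Theorem 2 proves unconditionally that $\mathbb{B}$ is a Polish field, homeomorphic to the Baire space, on which $\exp$ is continuous and is its own derivative. It also puts pseudofinite fields and differentially closed fields on the Baire space.

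\medskip

Our scheme descends from Markov's criterion \cite{Markov} for a countable group to have a nondiscrete Hausdorff group topology, which Podewski \cite{Podewski} and Taimanov \cite{Taimanov} extended to countable algebras. These results topologize a countable structure, and do not provide a complete space satisfying the same axioms. We get one by iterating specializations, in the sense familiar from Zariski geometries \cite{ZilberBook}. For fields, the closest earlier results I know are the Polish models of tame theories of ordered fields in \cite{Fornasiero}, the henselian rings and topologies attached to large fields in \cite{JTWY,Johnson}, and Mantova's fields with continuous exponentiation \cite{Mantova}, which satisfy Zilber's axioms except for (Z4) below.

\medskip

All languages are countable. To accommodate functions such as $x\mapsto 1/x$, we let each function symbol $f$ come with a finite set of relation symbols of the same arity, called its \emph{guards}. Two tuples are \emph{$f$-alike} if they satisfy the same guards of $f$. In a topological model, $f$ is required to be continuous on each class of $f$-alike tuples. Symbols have no guards unless we say so, and for them this is ordinary continuity.

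Let $x$ be a single variable. A term $t(x,\bar y)$ is \emph{good at} $(x,x',\bar y)$ if, for every subterm $f(\bar s)$ of $t$, the tuples $\bar s(x,\bar y)$ and $\bar s(x',\bar y)$ are $f$-alike. For an atomic formula $\alpha(x,\bar y)$, let $\alpha^*(x,x',\bar y)$ be the quantifier-free formula
$$\big(\text{all terms of $\alpha$ are good at }(x,x',\bar y)\big)\wedge\alpha(x',\bar y)\ \rightarrow\ \alpha(x,\bar y).$$
Let $P$ be a new unary predicate. The \emph{Markov scheme} $\mathsf{Mar}(P)$ consists of $\exists x\,P(x)$ and the sentences
$$\forall\bar y\ \forall x\in P\ \exists x'\in P\ \big(x'\neq x\wedge\alpha_1^*\wedge\dots\wedge\alpha_n^*\big),$$
where the $\alpha_i$ are atomic formulas of the original language. We write $\mathsf{Mar}$ for the scheme in which $P$ is the whole universe. In the absence of guards, $\mathsf{Mar}$ says that no finite system of negated atomic formulas with parameters has exactly one solution.

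\medskip

\noindent\textbf{Theorem 1.} \emph{Let $T$ be a universal theory, possibly with guards. The following are equivalent:}
\begin{itemize}
\item[(a)] \emph{$T$ has a topological model on the Baire space;}
\item[(b)] \emph{$T$ has a topological model without isolated points;}
\item[(c)] \emph{$T+\mathsf{Mar}$ is consistent.}
\end{itemize}
\emph{The following are also equivalent:}
\begin{itemize}
\item[(a$'$)] \emph{$T$ has a topological model on an uncountable Polish space;}
\item[(b$'$)] \emph{$T$ has a topological model that is not scattered;}\footnote{That is, some nonempty subspace has no isolated points.}
\item[(c$'$)] \emph{$T+\mathsf{Mar}(P)$ is consistent.}
\end{itemize}

\noindent\textbf{Proof:} Clearly (a) implies (b), and (a$'$) implies (b$'$) by the Cantor--Bendixson theorem.

Fix $a,\bar b$ in a topological model. By induction on the term $t$, for each neighborhood $U$ of $t(a,\bar b)$ there is a neighborhood $V$ of $a$ such that $t(a',\bar b)\in U$ whenever $a'\in V$ and $t$ is good at $(a,a',\bar b)$. Equality and the primitive relations are closed, so each $\alpha^*(a,a',\bar b)$ holds for all $a'$ near $a$. Hence $\mathsf{Mar}(P)$ holds for every nonempty subspace $P$ without isolated points. This proves (b)$\Rightarrow$(c) and (b$'$)$\Rightarrow$(c$'$).

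For the remaining implications, let $A$ be a substructure of $A'$. A \emph{specialization} is a partial map $\pi:A'\rightharpoonup A$ with the following properties, where $\bar u$ ranges over tuples from its domain.
\begin{itemize}
\item[(S1)] $\pi(a)=a$ for all $a\in A$.
\item[(S2)] $R(\bar u)$ implies $R(\pi\bar u)$, for each relation symbol $R$ of the original language.
\item[(S3)] If $\bar u$ and $\pi\bar u$ are $f$-alike, then $\pi(f(\bar u))$ is defined and equals $f(\pi\bar u)$.
\end{itemize}

A \emph{tower} is a chain $A_0\subseteq A_1\subseteq\cdots$ of countable structures with specializations $\pi_m:A_{m+1}\rightharpoonup A_m$. A \emph{thread} is a sequence $\langle x_l:l\ge m\rangle$, for some $m$, with $x_l\in A_l$ and $\pi_l(x_{l+1})=x_l$. The \emph{limit} $A_\infty$ is the set of threads modulo eventual equality. Equivalent threads agree wherever both are defined, so for $x\in A_\infty$ the notation $x_m$ makes sense for all large $m$. We identify $a\in A_m$ with its constant thread, and put
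$$[a]_m=\{x\in A_\infty: x_m\text{ is defined and equals }a\}.$$

\noindent\textbf{Lemma.} \emph{The limit of a tower is a topological structure on a Polish space, with the sets $[a]_m$ as a basis. It extends each $A_m$, and a quantifier-free formula holds of $\bar x$ if and only if it holds of $\bar x_m$ for all large $m$. If all fibers of all the $\pi_m$ are infinite, then the space is the Baire space.}

\medskip

\noindent\textbf{Proof of Lemma:} The pairs $(m,a)$ with $a\in A_m$ form a countable forest, in which the children of $(m,a)$ are the $(m+1,a')$ with $\pi_m(a')=a$. Every element of $A_\infty$ has a unique longest representative, which is an infinite branch starting at a root. So $A_\infty$ is a countable topological sum of branch spaces of countable trees. It is Polish, and it is the Baire space if every node has infinitely many children.

Let $R$ be a relation symbol or equality. If $R(\bar x_m)$ fails, then $R(\bar x_l)$ fails for all $l\ge m$ by (S2). We define $R(\bar x)$ to be the eventual truth value. The same observation shows that $R$ is closed.

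A function symbol $f$ has finitely many guards, so $\bar x_m$ and $\bar x$ are $f$-alike for all large $m$. By (S3), the values $f(\bar x_m)$ for these $m$ form a thread, which we call $f(\bar x)$. The assertion about quantifier-free formulas follows.

For continuity, fix such an $m$, and let $\bar y$ be $f$-alike to $\bar x$ with $\bar y_m=\bar x_m$. For $l\ge m$, a guard true of $\bar y$ is true of $\bar y_l$, and a guard true of $\bar y_l$ is true of $\bar y_m$. So all these tuples are $f$-alike, and (S3) gives $f(\bar y)\in[f(\bar x_m)]_m$. As $m$ grows, these sets form a neighborhood basis at $f(\bar x)$. $\square$

\medskip

\noindent\textbf{Claim.} Every countable $A\models\mathsf{Mar}(P)$ has a countable elementary extension $A'$ with a specialization $A'\rightharpoonup A$ under which each element of $P^A$ has infinitely many preimages in $P^{A'}$.

\medskip

\noindent\textbf{Proof of Claim:} First fix a single $a\in P^A$. By $\mathsf{Mar}(P)$ and compactness, some countable elementary extension contains an element $a'\neq a$ of $P$ such that $\alpha^*(a,a',\bar b)$ holds for all atomic $\alpha$ and all $\bar b$ from $A$. Define
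$$\pi(t(a',\bar b))=t(a,\bar b)\qquad\text{whenever $t$ is good at }(a,a',\bar b).$$
The formulas $\alpha^*$ for equations $\alpha$ say that $\pi$ is well defined, and the others give (S2). Variables are good, so (S1) holds and $\pi(a')=a$. If the terms $\bar t$ are good, and $\bar t(a',\bar b)$ and $\bar t(a,\bar b)$ are $f$-alike, then $f(\bar t)$ is good. This gives (S3).

Next, a composite $\pi\pi'$ of specializations is a specialization. For (S3), note that if $\bar u$ and $\pi\pi'\bar u$ are $f$-alike, then (S2) forces $\pi'\bar u$ to be $f$-alike to both.

Now let $\langle a_n\rangle$ list each element of $P^A$ infinitely often. The first step gives a chain $A=A^0\prec A^1\prec\cdots$, specializations $\sigma_n:A^{n+1}\rightharpoonup A^n$, and elements $a_n'\neq a_n$ of $P$ with $\sigma_n(a_n')=a_n$. By (S1), $a_n'\notin A^n$, so the $a_n'$ are distinct. Also by (S1), the composites $\sigma_0\cdots\sigma_n$ extend one another. Their union is the required specialization from $A'=\bigcup_nA^n$. $\square$

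\medskip

Start with a countable model of $T+\mathsf{Mar}(P)$ and apply the Claim repeatedly to get a tower. Since $T$ is universal, the Lemma shows that the limit is a Polish topological model of $T$. Every node in $P$ has infinitely many children in $P$, so the limit is uncountable. If $P$ is the whole universe, the limit is the Baire space. $\square$

\medskip

In particular, the compactness theorem holds for Baire space models of universal theories.

To treat other theories, call a function $X^r\to X$ \emph{piecewise continuous} if it is continuous on each atom of the Boolean algebra generated by some finite family of closed sets. Call a topological model of a theory \emph{tame} if the axioms, in prenex form, are witnessed by piecewise continuous Skolem functions. These need not be definable.

\medskip

\noindent\textbf{Corollary 1.} \emph{Let $T$ be any countable first-order theory. If $T$ has a tame topological model without isolated points, then it has one on the Baire space. If it has one that is not scattered, then it has one on an uncountable Polish space.}

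\medskip

\noindent\textbf{Proof:} Add the Skolem functions to the language, with the associated closed sets as guards. Apply Theorem 1 to the Skolem forms of the axioms. $\square$

\medskip

Together with Glazer's theorem, this shows that every tame topological model of $\mathrm{PA}$ is scattered. So none of the models on $\mathbb{Q}$ from \cite{EHW} is tame. In the other direction, a good deal of arithmetic does have a Polish model. Recall that $\mathrm{PA}^-$ is the theory of nonnegative parts of discretely ordered rings.

\medskip

\noindent\textbf{Corollary 2.} \emph{Some uncountable Polish space carries continuous operations $+$ and $\cdot$ satisfying $\mathrm{PA}^-$, division with remainder, and every universal sentence true in $\mathbb{N}$.}\footnote{The additive reduct is a model of Presburger arithmetic, so Question 2 of \cite{Glazer} has a positive answer. For that question alone, the nonnegative part of the lexicographic product $\mathbb{R}\times\mathbb{Z}$ suffices. I claim no novelty for this observation.}

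\medskip

\noindent\textbf{Proof:} Consider the ordered field $\mathbb{Q}$ in its usual topology, with the relation $\le$, inversion guarded by $\{0\}$, and the floor function guarded by $\mathbb{Z}$. By Theorem 1, its universal theory has a topological model $R$ on the Baire space. Let $I\subseteq R$ interpret $\mathbb{Z}$. Order $R[t]$ by leading coefficients, and let $M$ be the nonnegative part of the discretely ordered ring $I+tR[t]$.

Topologize $M$ by degree, as the sum of the Polish spaces $\{0\}$, $I_{>0}$, and $I\times R^{d-1}\times R_{>0}$ for $d\ge1$. Leading terms never cancel in $M$, so each operation maps a product of two summands polynomially into a single summand. Both operations are therefore continuous.

Let $a,b\in M$ with $b>0$. Then $a/b$ differs from some $q\in R[t]$ by less than every positive element of $R$. Replace the constant term of $q$ by its floor to get $q'$. One of $q'$ and $q'-1$ is the integer part of $a/b$.

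Finally, suppose a tuple $\bar p$ from $M$ satisfies a quantifier-free formula. This fact, and the nonnegativity of $\bar p$, are determined by the signs of finitely many integer polynomials in the coefficients of $\bar p$. Existential sentences true in $R$ are true in $\mathbb{Q}$, so the same signs can be realized with rational coefficients and integer constant terms. Setting $t$ equal to a large multiple of all the denominators satisfies the formula in $\mathbb{N}$. $\square$

\medskip

We turn to fields, where formal power series supply the specializations and Hensel's lemma takes the place of Skolem functions.

We first recall Zilber's axioms. Let $V\subseteq K^n\times(K^\times)^n$ be an irreducible variety with coordinate functions $(X,W)$. It is \emph{free} if neither $\nu\cdot X$ nor $W^\nu$ is constant on $V$ for any nonzero $\nu\in\mathbb{Z}^n$. It is \emph{rotund} if, for all linearly independent $\nu_1,\dots,\nu_j\in\mathbb{Z}^n$, the functions $\nu_i\cdot X$ and $W^{\nu_i}$ on $V$ together have transcendence degree at least $j$ over $K$.
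\begin{itemize}
\item[(Z1)] $K$ is algebraically closed of characteristic $0$, and $\exp:(K,+)\to K^\times$ is a surjective homomorphism.
\item[(Z2)] The kernel of $\exp$ is $\tau\mathbb{Z}$ for a transcendental $\tau$.
\item[(Z3)] If $x_1,\dots,x_n$ are $\mathbb{Q}$-linearly independent, then $\mathbb{Q}(\bar x,\exp\bar x)$ has transcendence degree at least $n$.
\item[(Z4)] If $V\subseteq K^n\times(K^\times)^n$ is irreducible, free, rotund, of dimension $n$, and defined over a finitely generated subfield $F$, then some $(\bar y,\exp\bar y)$ is a generic point of $V$ over $F$.
\item[(Z5)] Each system of $n$ exponential polynomial equations over $K$ in $n$ unknowns has only countably many solutions with nonzero Jacobian.
\end{itemize}

\noindent We use three published results.
\begin{itemize}
\item \emph{Categoricity} \cite{Zilber}, \cite[\S9]{BK}. Up to isomorphism, (Z1)--(Z5) have exactly one model $\mathbb{B}$ of cardinality $2^{\aleph_0}$.
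\item \emph{Extension} \cite[\S\S2, 6]{KirbyFP}. There is a countable model of (Z1)--(Z4). If $D$ is a $\mathbb{Q}$-subspace of a countable field $F$ of characteristic $0$, and $\exp:D\to F^\times$ is a homomorphism satisfying (Z2) and (Z3), then $(F,\exp)$ extends to such a model with the same kernel.\footnote{One takes algebraic closures and successively adjoins transcendental exponentials, transcendental logarithms, and generic points of free rotund varieties.}
\item \emph{Ax's theorem} \cite{Ax}. Let $\partial$ be a derivation of a field of characteristic $0$, with constant field $C$. Suppose $\partial x_i=\partial w_i/w_i$ for $1\le i\le n$, where $n\ge1$ and the $x_i$ are $\mathbb{Q}$-linearly independent modulo $C$. Then $\operatorname{td}(C(\bar x,\bar w)/C)\ge n+1$.
\end{itemize}

A field $k$ is \emph{large} if it is existentially closed in $k((\varepsilon))$. This is a first-order property, and pseudofinite fields have it \cite{Pop}. Their elementary diagrams are model complete \cite{CDM}.

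\medskip

\noindent\textbf{Theorem 2.} \emph{Each of the following can be presented as a topological field on the Baire space:}
\begin{itemize}
\item[(1)] \emph{Zilber's field $\mathbb{B}$, in such a way that $\exp$ is continuous and $$\lim_{h\to0}\frac{\exp(x+h)-\exp(x)}{h}=\exp(x);$$}
\item[(2)] \emph{some elementary extension of $k$, whenever $k$ is a countable large field of characteristic $0$ whose elementary diagram is model complete;}
\item[(3)] \emph{some differentially closed field of characteristic $0$, with continuous derivation.}
\end{itemize}

\noindent\textbf{Proof:} We use the language of rings, with $\exp$ added in case (1) and $\partial$ in case (3). In each case we build a tower of countable fields $k_m$ of characteristic $0$. Given $k_m$, extend its extra operation to $k_m[[\varepsilon]]$ as follows. In case (3), let $\partial$ act on coefficients. In case (1), put
$$\exp(c+u)=\exp(c)\sum_i u^i/i!\qquad(c\in k_m,\ u\in\varepsilon k_m[[\varepsilon]]).$$
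Let $O_m$ be a countable elementary substructure of $k_m[[\varepsilon]]$ containing $k_m$ and $\varepsilon$. We will choose $k_{m+1}$ to contain $O_m$ as a substructure. The constant term map $\pi_m:O_m\to k_m$ is then a specialization with infinite fibers. By the Lemma, the limit $K$ is a topological structure on the Baire space.

Let $K_m$ be the set of $x\in K$ for which $x_m$ is defined. These sets form an increasing chain of substructures with union $K$, and $\rho_m(x)=x_m$ is a homomorphism $K_m\to k_m$ fixing $k_m$. In case (1), ``polynomial'' in the next claim includes exponential polynomials.

\medskip

\noindent\textbf{Claim 1.}
\begin{itemize}
\item[(i)] Consider $n$ polynomial equations over $K_m$ in $n$ unknowns. If $\bar b\in k_m^n$ solves their images under $\rho_m$ with nonzero Jacobian, then they have exactly one solution $\bar y\in K_m^n$ with $\bar y_m=\bar b$.
\item[(ii)] If $c\in K_m$ and $c_m\neq0$, then $c$ has an inverse in $[c_m^{-1}]_m$. Hence $K$ is a topological field.
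\item[(iii)] If $F\subseteq K$ is a field finitely generated over $k_0$, then $F\subseteq K_m$ for all large $m$. Hence $\rho_m$ embeds $F$ in $k_m$.
\end{itemize}

\noindent\textbf{Proof of Claim:} For (i), suppose $\bar y_l$ solves the image of the system under $\rho_l$ with nonzero Jacobian. The image under $\rho_{l+1}$ has coefficients in $O_l$ and reduces modulo $\varepsilon$ to the image under $\rho_l$. By the formal implicit function theorem, it has exactly one solution $\bar y_{l+1}$ in $k_l[[\varepsilon]]$ congruent to $\bar y_l$ modulo $\varepsilon$. This solution lies in $O_l$ by elementarity, and its Jacobian is nonzero because its constant term is. Induction on $l\ge m$ gives existence and uniqueness.

For (ii), apply (i) to $cY=1$.

For (iii), write $F=k_0(\bar x)$. The prime ideals $\{p\in k_0[\bar X]:p(\bar x_l)=0\}$ decrease with $l$. Since $k_0[\bar X]$ has finite Krull dimension, they are constant from some $m$ on. By the Lemma, their final value is the ideal of $\bar x$. Thus $\rho_m$ is injective on $k_0[\bar x]$, and (ii) gives $F\subseteq K_m$. $\square$

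\medskip

We now treat case (1). Let $k_0$ be a countable model of (Z1)--(Z4), with kernel $\tau\mathbb{Z}$. Suppose $k_m$ is also such a model. If $\exp(c+u)=1$ in $O_m$, then $\exp(c)=1$ and $u=0$, so $O_m$ has the same kernel.

To check (Z3) in $O_m$, take linearly independent $x_1,\dots,x_n$. A rational change of basis does not affect the transcendence degree. So we may assume that the first $j$ lie in $k_m$ and that the others are independent modulo $k_m$. The first $j$ and their exponentials have transcendence degree at least $j$. The others and their exponentials have transcendence degree at least $n-j$ over $k_m$, by Ax's theorem for $d/d\varepsilon$ on $k_m((\varepsilon))$.

Extension, applied to $D=O_m$ inside its fraction field, now gives a countable model $k_{m+1}\supseteq O_m$ of (Z1)--(Z4) with kernel $\tau\mathbb{Z}$. This defines the tower.

To pass (Z4) to the limit, we need the points it provides to be nonsingular solutions. This is a familiar use of Ax's theorem (compare \cite{KirbyEA}).

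\medskip

\noindent\textbf{Claim 2.} Let $V$ be absolutely irreducible, rotund, and of dimension $n$, with ideal $\mathfrak p\subseteq F[X_1,\dots,X_n,W_1,\dots,W_n]$. There are $p_1,\dots,p_n\in\mathfrak p$ such that
$$J=\det\left(\frac{\partial p_i}{\partial X_j}+W_j\frac{\partial p_i}{\partial W_j}\right)\notin\mathfrak p.$$

\noindent\textbf{Proof of Claim:} Let $L=F(V)$. If the claim fails, there is a nonzero $\xi\in L^n$ with
$$\sum_j\xi_j\left(\frac{\partial p}{\partial X_j}+W_j\frac{\partial p}{\partial W_j}\right)=0\quad\text{in $L$, for all }p\in\mathfrak p.$$
Hence $L$ has an $F$-derivation sending $X_j$ to $\xi_j$ and $W_j$ to $W_j\xi_j$. Let $C$ be its constant field. Choose a basis $\nu_1,\dots,\nu_n$ of $\mathbb{Q}^n$, consisting of integer vectors, whose first $r$ members span $\{\nu:\nu\cdot\xi=0\}$. Then $r<n$.

For $i\le r$, both $\nu_i\cdot X$ and $W^{\nu_i}$ lie in $C$, so rotundity gives $\operatorname{td}(C/F)\ge r$. The remaining $\nu_i\cdot X$ are linearly independent modulo $C$, so Ax's theorem gives $\operatorname{td}(L/C)\ge n-r+1$. This contradicts $\dim V=n$. $\square$

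\medskip

\noindent\textbf{Claim 3.} $K$ satisfies (Z1)--(Z5).

\medskip

\noindent\textbf{Proof of Claim:} (Z1). By the Lemma, $K$ has characteristic $0$ and $\exp$ is a homomorphism. A monic irreducible polynomial over $K$ has nonzero discriminant. So for large $m$ its image has a simple root in $k_m$, which lifts by Claim 1(i). If $c\neq0$, then for large $m$ the equation $\exp Y=c_m$ has a solution in $k_m$. The derivative there is $c_m\neq0$, so this solution lifts too.

(Z2). If $\exp x=1$, then $x_m\in\tau\mathbb{Z}\subseteq k_0$ for all large $m$. By (S1) the thread is constant, so $x\in\tau\mathbb{Z}$.

(Z3). Given $\bar x$, some $\rho_m$ embeds $k_0(\bar x,\exp\bar x)$ in $k_m$. It commutes with $\exp$, so (Z3) for $\bar x$ follows from (Z3) for $\bar x_m$.

(Z4). Given $V$ and $F$, take $\mathfrak p$, $p_i$, and $J$ from Claim 2. Choose $m$ such that $\rho_m$ embeds $F$ in $k_m$. It carries $V$ to a variety $V'$ that is again absolutely irreducible, free, rotund, and of dimension $n$, since these are field-theoretic properties. Let $(\bar b,\exp\bar b)$ be a point of $V'$ in $k_m$, generic over $\rho_m(F)$.

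The Jacobian of the system $p_i(\bar Y,\exp\bar Y)=0$ is $J(\bar Y,\exp\bar Y)$. As $J\notin\mathfrak p$, Claim 1(i) lifts $\bar b$ to a solution $\bar y\in K_m^n$. Let $\mathfrak q\subseteq F[X,W]$ be the ideal of $(\bar y,\exp\bar y)$. Applying $\rho_m$ shows that $\mathfrak q\subseteq\mathfrak p$. The $p_i$ vanish at $(\bar y,\exp\bar y)$, and their differentials are independent there because $J\notin\mathfrak q$. So this point has transcendence degree at most $n$ over $F$. Since $\dim V=n$, we get $\mathfrak q=\mathfrak p$, as required.

(Z5). Let $\bar y$ solve a given system with nonzero Jacobian. For large $m$, the Jacobian of the image system at $\bar y_m$ is nonzero. By Claim 1(i), $\bar y$ is then determined by the pair $(m,\bar y_m)$, and there are only countably many such pairs. $\square$

\medskip

Since $|K|=2^{\aleph_0}$, Categoricity gives $K\cong\mathbb{B}$. For the derivative, it suffices to show that $q=(\exp h-1)/h$ lies in $[1]_m$ whenever $0\neq h\in[0]_m$. Let $l\ge m$ be greatest with $h_l=0$. By Claim 1(ii), $q\in K_{l+1}$. Also $h_{l+1}\in\varepsilon k_l[[\varepsilon]]$, so $(\exp h_{l+1}-1)/h_{l+1}$ is a power series with constant term $1$. This series lies in $O_l$ by elementarity, and it equals $q_{l+1}$. Hence $q\in[1]_l\subseteq[1]_m$, which finishes case (1).

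\medskip

In case (2), let $k_0=k$. If $k_m\succeq k$, then $k_m$ is large, so it is existentially closed in $O_m$. We may therefore take $k_{m+1}$ to be a countable elementary extension of $k_m$ containing $O_m$. A model complete theory has $\forall\exists$ axioms. So it suffices to show that $K$ satisfies each sentence $\forall\bar x\exists\bar y\,\theta$ true in $k$, where $\theta$ is quantifier-free with parameters from $k$.

Given $\bar x$ in $K$, choose $m$ such that $\rho_m$ maps $F=k(\bar x)$ isomorphically onto a subfield $F'$ of $k_m$. Choose $\bar b$ in $k_m$ with $\theta(\bar x_m,\bar b)$. Write $F'(\bar b)=F'(\bar z,w)$, where $\bar z$ is algebraically independent over $F'$ and $w$ is algebraic over $F'(\bar z)$. Since $\rho_m$ fixes $\bar z$, it is injective on $F[\bar z]$. By Claim 1(ii), it restricts to an isomorphism $F(\bar z)\to F'(\bar z)$. The minimal polynomial of $w$ is separable, so its preimage has a root in $K$ by Claim 1(i). Thus $F'(\bar b)$ embeds in $K$ over $k$ with $\bar x_m\mapsto\bar x$, and the image of $\bar b$ is the desired witness.

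\medskip

In case (3), take every $k_m$ to be a countable differentially closed field. We verify Blum's axioms for $K$: if $p,q$ are nonzero differential polynomials in one variable with $\operatorname{ord}q<\operatorname{ord}p=n$, then $p(y)=0\neq q(y)$ for some $y$.

We may assume $p$ is irreducible. Let $s$ be its partial derivative with respect to $Y^{(n)}$. Then some combination $r=Ap+Bs$ is nonzero and has order less than $n$. Choose $m$ such that $\rho_m$ embeds the field generated by the coefficients of $p,q,A,B$. Take $y_m\in k_m$ at which the image of $p$ vanishes and the image of $qr$ does not. Then the image of $s$ does not vanish there either.

We seek a zero $y_{m+1}=y_m+\sum_{i\ge1}c_i\varepsilon^i$ of the image of $p$ under $\rho_{m+1}$. Each $c_i$ in turn must satisfy an inhomogeneous linear differential equation over $k_m$, whose leading coefficient is this nonzero value of $s$. These equations are solvable in $k_m$. So there is such a zero in $k_m[[\varepsilon]]$, and by elementarity there is one in $O_m$. The images of $q$ and $s$ remain nonzero at it. Continuing in this way produces a thread $y$ with $p(y)=0\neq q(y)$. $\square$

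\medskip

\noindent\textbf{Optimization.} Theorem 1 fails for $\forall\exists$ theories. Indeed, $(\mathbb{N},0,1,+,\cdot)$ satisfies $\mathsf{Mar}$ because nonzero polynomials have finitely many roots, while Glazer's theorem applies to open induction. We now show that no other recursive scheme can repair this. By Theorem 1, the set of universal sentences with a topological model on the Baire space is $\Pi^0_1$, and any such scheme would give the same bound for $\forall\exists$ sentences. The obstacle is a topological Tennenbaum theorem for second-order arithmetic. Its proof borrows from \cite{Glazer} the device of summing subseries of a rapidly converging series.

\medskip

\noindent\textbf{Theorem 3.} \emph{There is an $\forall\exists$ sentence $\sigma$, with unary predicates $N$ and $S$, that has a topological model on the Baire space and such that, in each of its uncountable Polish topological models, $(N,S,+,\cdot,\in)$ is isomorphic to $(\omega,\mathcal P(\omega),+,\cdot,\in)$. Consequently, for either part of the Question, the set of $\forall\exists$ sentences with a positive answer is not arithmetical.}

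\medskip

\noindent\textbf{Proof:} In the Baire space, choose disjoint closed copies $N$ of $\omega$ and $S$ of $2^\omega$. Let $k,m,n$ range over $N$, and $X,Y,Z$ over $S$. We use the arithmetic operations, the closed relations $\le$, $\in$, $\notin$, the constant $\emptyset$, symmetric difference $\triangle$, a continuous injection $j$ of the whole space into $S$, and the continuous functions
\begin{align*}
u(X)&=\{\min X\}\quad(\text{with }u(\emptyset)=\emptyset), & v(X,m)&=X\setminus[0,m],\\
c(X,m)&=|X\cap[0,m)|, & e(X,Z)&=\{m\in X:c(X,m)\in Z\}.
\end{align*}
Nonempty closed subsets of the Baire space are retracts \cite[2.8]{Kechris}, so all these functions have total continuous extensions. Let $\sigma$ say that the functions take values in the indicated sorts, that $j$ is injective, and that the following true $\forall\exists$ statements hold.
\begin{enumerate}
\item $N\models\mathrm{PA}^-$, and $(S,\triangle,\emptyset)$ is a group of exponent $2$. The relation $\notin$ is the complement of $\in$ in $N\times S$. We have $m\in X\triangle Y$ if and only if exactly one of $m\in X$ and $m\in Y$ holds.
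\item $u(\emptyset)=\emptyset$. If $X\neq\emptyset$, then $u(X)$ has a member. Every member of $u(X)$ is a least member of $X$.
\item $n\in v(X,m)$ if and only if $n\in X$ and $n>m$.
\item If $m<n$ are members of $X$, then $c(X,m)<c(X,n)$.
\item For all $X\neq\emptyset$ and all $k$, some $m\in X$ has $c(X,m)=k$ or $v(X,m)=\emptyset$.
\item $m\in e(X,Z)$ if and only if $m\in X$ and $c(X,m)\in Z$. For all $X$ and $Y$, either some member of $Y$ is not in $X$, or $Y=e(X,Z)$ for some $Z$.
\end{enumerate}

Consider any topological model of $\sigma$ on an uncountable Polish space. Then $S$ is an uncountable abelian Polish group, so it is nondiscrete and has a complete invariant metric $d$. By (1) and (2), its elements are determined by their members. For each $m$, the set $\{X:m\in X\}$ is clopen in $S$ and omits $\emptyset$.

Take $X_i\neq\emptyset$ converging to $\emptyset$. Then $u(X_i)\to\emptyset$, and $u(X_i)$ has exactly one member $m_i$. Each number equals $m_i$ for only finitely many $i$. Passing to a subsequence, we may assume that $\langle m_i\rangle$ is strictly monotone and that $d(u(X_i),\emptyset)<2^{-i}$. For each $I\subseteq\omega$, the sum of the $u(X_i)$ over $i\in I$ converges to an element $Y_I$ of $S$. Since membership is clopen, its members are exactly the $m_i$ with $i\in I$.

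Put $X=Y_\omega$. It has a least member by (2), so $\langle m_i\rangle$ is increasing. By (3)--(5), $c(X,\cdot)$ is an order isomorphism from $\{m_i:i<\omega\}$ onto $N$. Hence $N$ is standard and $c(X,m_i)=i$. Applying (6) to $Y_I$ gives an element of $S$ whose members are exactly those of $I$. So $S$ is the full power set.

Finally, let $\varphi$ be a sentence of first-order arithmetic, and let $\varphi'$ be its Skolem form relativized to $N$. If $\varphi$ is true, then the $\forall\exists$ sentence $\sigma\wedge\varphi'$ has a topological model on the Baire space, since every function on the discrete space $\omega$ is continuous. If $\varphi$ is false, it has none on any uncountable Polish space. So true arithmetic reduces to both sets. $\square$

\medskip

The Baire space cannot be replaced by $\mathbb{R}^\omega$ in parts (1) and (3) of Theorem 2. The argument adapts the covering space proof of Ostrowski's theorem \cite{Witt}.

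\medskip

\noindent\textbf{Proposition.} \emph{An algebraically closed Polish field $K$ of characteristic $0$ that contains an arc is topologically isomorphic to $\mathbb{C}$.}

\medskip

\noindent\textbf{Proof:} Rescaling the arc gives a path $\lambda$ from $0$ to $1$, so $K$ is path connected. A connected locally compact field is $\mathbb{R}$ or $\mathbb{C}$ \cite{Pontryagin}, so it suffices to prove local compactness.

For $c\in K$, the paths $1+\lambda(s)(c-1)$ and $-1+\lambda(s)(c+1)$ join $1$ and $-1$ to $c$. The set of $c$ for which one of them meets $0$ is $\sigma$-compact. If it is all of $K$, then $K$ is locally compact by the Baire category theorem. Otherwise some path in $K^\times$ joins $1$ to $-1$. Its square is a loop $\gamma$.

By the open mapping theorem, squaring is a double cover of $K^\times$. Since $\gamma$ does not lift to a loop, it is not null-homotopic in $K^\times$. For $c$ near $0$, the loops $\gamma-\lambda(s)c$ avoid $0$, so $\gamma-c$ is not null-homotopic either. The homotopy $\lambda(s)\gamma-c$ must therefore meet $0$. Thus the compact set $\lambda([0,1])\cdot\gamma([0,1])$ is a neighborhood of $0$. $\square$

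\medskip

\noindent\textbf{Further work.} Limits of towers are zero-dimensional. Our method therefore says nothing about the third space considered in \cite{EHW}.

\medskip

\noindent\textbf{Question 1.} Which universal theories have a topological model on $\mathbb{R}^\omega$?

\medskip

By the Proposition, a Polish presentation of $\mathbb{B}$ containing an arc would identify $\mathbb{B}$ with $\mathbb{C}$ under some continuous exponential, which is close to Zilber's conjecture. The following asks for a statement between that conjecture and Theorem 2.

\medskip

\noindent\textbf{Question 2.} Does $\mathbb{B}$ have a topological presentation on a connected Polish space?

\end{document}
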